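\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Weakly localized states in closed form]{Weakly localized states for nonlinear Dirac equations in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borrelli proved that the massless cubic Dirac equations of two-dimensional honeycomb structures have infinitely many smooth stationary solutions which vanish at infinity but are not square-integrable. We show that these solutions are given by an elementary formula for all positive values of the coupling constants. The proof of the theorem then consists of one differentiation, and it also gives the constants in the asymptotics. As complements, we recover the uniqueness and the least action property of the solutions within their symmetry class, and we write down excited states.
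\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The dispersion bands of a Schr\"odinger operator with a honeycomb potential generically meet at conical points \cite{FWhoneycomb}. For the associated cubic Schr\"odinger equation, the envelope of a wave packet concentrated at such a point obeys a massless cubic Dirac equation. This was derived formally by Fefferman and Weinstein \cite{FWwaves} and justified by Arbunich and Sparber \cite{AS}. In the focusing case, after normalization, the time-independent envelopes $\psi=(\psi_1,\psi_2):\R^2\to\C^2$ satisfy
\be\label{dirac}
\left\{\begin{aligned}
(\partial_{x_1}+i\partial_{x_2})\psi_2&=i\left(a|\psi_1|^2+b|\psi_2|^2\right)\psi_1,\\
(\partial_{x_1}-i\partial_{x_2})\psi_1&=i\left(b|\psi_1|^2+a|\psi_2|^2\right)\psi_2.
\end{aligned}\right.
\ee
The constants $a,b>0$ are determined by two integrals $0<\beta_2\leq\beta_1$ of Bloch functions, see Remark \ref{conventions}.

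Borrelli \cite[Theorem 1]{B} proved that \eqref{dirac} has infinitely many smooth solutions of the form
\be\label{form}
\psi(r,\vartheta)=\begin{pmatrix} iu(r)e^{i\vartheta}\\ v(r)\end{pmatrix},\qquad u,v\ \text{real-valued},
\ee
in polar coordinates, such that $uv>0$ for $r>0$, and $|u|$, $|v|$ are of exact order $r^{-1}$, $r^{-2}$ at infinity. Such solutions lie in $L^p$ for all $p>2$ but not in $L^2$, and he calls them \emph{weakly localized}. We prove his theorem in the following explicit form.

\begin{thm}\label{main}
Let $a,b>0$. For $\delta>0$ let $\psi_\delta$ be the spinor \eqref{form} with components
\be\label{formula}
u_\delta(r)=\delta r\,v_\delta(r),\qquad v_\delta(r)=\sqrt{\frac{2\delta}{a+2b\,\delta^2r^2+a\,\delta^4r^4}}\,.
\ee
The spinors $\psi_\delta$ are pairwise distinct, belong to $C^\infty(\R^2,\C^2)$ and solve \eqref{dirac}. They satisfy $u_\delta(r)v_\delta(r)>0$ for all $r>0$, and
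\be\label{decay}
\lim_{r\to+\infty}r\,u_\delta(r)=\sqrt{\frac{2}{a\delta}}\,,\qquad
\lim_{r\to+\infty}r^2v_\delta(r)=\sqrt{\frac{2}{a\delta^3}}\,.
\ee
In particular, $\psi_\delta\in L^p(\R^2,\C^2)$ for every $p>2$, and $\psi_\delta\notin L^2(\R^2,\C^2)$.
\end{thm}

\begin{remark}\label{conventions}
The system displayed in the introduction of \cite{B} is \eqref{dirac} with $(a,b)=(2\beta_2,\beta_1)$. The radial equations and the action functional used in that paper correspond to $(a,b)=(\beta_1,2\beta_2)$, which is also the convention of \cite{BF}. Theorem \ref{main} covers both, and it needs no inequality between $\beta_1$ and $\beta_2$.
\end{remark}

\begin{remark}
The proof in \cite{B} studies a singular Cauchy problem for $(u,v)$. Local existence comes from a contraction argument and global existence from a monotone energy. Convergence to zero is obtained by comparison with a limiting Hamiltonian flow, and the decay rates by a chain of differential inequalities. A second existence proof in the same paper uses duality and concentration-compactness. Borrelli and Frank \cite[Theorem 1.4]{BF} later proved existence, uniqueness and asymptotics for all $a,b>0$ and all angular momenta. For general coefficients their profiles are defined as solutions of an initial value problem, and the asymptotics contain an undetermined constant. Our proof of Theorem \ref{main} uses no existence theory and no a priori estimate.
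\end{remark}

\begin{remark}
Closed formulas were known for special couplings. When $a=b$, the polynomial in \eqref{formula} is a perfect square and $\psi_\delta$ is the standard bubble of the spinorial Yamabe problem, see \cite{AHM} and the discussions in \cite{B,BF}. The excited states in that case are computed in \cite[Theorem 7.1]{BF}. For the model without cross-interaction ($b=0$), Haddad and Carr \cite{HC} found algebraic solutions at zero chemical potential. We have not found \eqref{formula} for general $a,b$ in the literature. It shows that the polynomial factor $(i(x_1+ix_2),1)$ of the standard bubble works for all couplings, and that only the scalar factor in front of it has to change.
\end{remark}

Section \ref{existence} contains the whole proof of Theorem \ref{main}. The other two sections are complements and are not needed for it. Section \ref{variational} derives \eqref{formula} from the radial equations, which identifies our solutions with those of \cite{B} and gives their variational characterization. Section \ref{excited} treats higher angular momenta.

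\section{Existence and asymptotics}\label{existence}

Write $z=x_1+ix_2=re^{i\vartheta}$, $s=|z|^2$ and $\partial_\pm=\partial_{x_1}\pm i\partial_{x_2}$, so that
$$
\partial_+s=2z,\qquad \partial_-s=2\bar z,\qquad \partial_-z=2.
$$

\begin{proof}[Proof of Theorem \ref{main}]
Set
$$
P(s)=a+2bs+as^2,\qquad f(s)=\sqrt{2/P(s)},\qquad
\psi=\begin{pmatrix} iz\,f(s)\\ f(s)\end{pmatrix}.
$$
Since $P(s)\geq a>0$ for $s\geq0$, the spinor $\psi$ is smooth on all of $\R^2$. Differentiating $f^{-2}=P/2$ gives the first of the identities
\be\label{key}
2f'=-(as+b)f^3,\qquad 2f+2sf'=(bs+a)f^3.
\ee
The second follows from the first, because $2f=Pf^3$ and $P-s(as+b)=bs+a$. As $|\psi_1|^2=sf^2$ and $|\psi_2|^2=f^2$, we obtain
\begin{align*}
\partial_+\psi_2&=2zf'=i(as+b)f^2\cdot izf=i\left(a|\psi_1|^2+b|\psi_2|^2\right)\psi_1,\\
\partial_-\psi_1&=i(2f+2sf')=i(bs+a)f^2\cdot f=i\left(b|\psi_1|^2+a|\psi_2|^2\right)\psi_2.
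\end{align*}
Thus $\psi$ solves \eqref{dirac}.

The spinor defined by \eqref{formula} is $\psi_\delta(x)=\sqrt\delta\,\psi(\delta x)$. This rescaling multiplies both sides of \eqref{dirac} by $\delta^{3/2}$, so every $\psi_\delta$ is a smooth solution. These solutions are distinct because $v_\delta(0)=\sqrt{2\delta/a}$. The positivity of $u_\delta v_\delta$ and the limits \eqref{decay} are read off from \eqref{formula}. Finally, $|\psi_\delta|$ is bounded and $r|\psi_\delta|$ has a finite positive limit at infinity, so $\psi_\delta\in L^p(\R^2,\C^2)$ exactly when $p>2$.
\end{proof}

\section{Uniqueness and variational characterization}\label{variational}

For spinors of the form \eqref{form}, equation \eqref{dirac} reads, away from the origin,
\be\label{system}
\dot u+\frac ur=H_v(u,v),\qquad \dot v=-H_u(u,v),
\ee
where subscripts denote partial derivatives of
$$
H(u,v)=\frac a4(u^4+v^4)+\frac b2u^2v^2.
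$$

The next proposition explains where \eqref{formula} comes from. Uniqueness up to sign and scaling is already known, see \cite{B} and \cite[Theorem 1.4]{BF}, and the identity \eqref{relation} below is due to Borrelli \cite{B}. We use that identity to get a linear equation for $u/v$. The same device, a first integral that closes the equation for the direction of $(u,v)$, is standard for solitary waves in one dimension, see for instance \cite{CKMS}.

\begin{prop}\label{uniqueness}
Let $0<R\leq+\infty$, and let $(u,v)\not\equiv(0,0)$ be a $C^1$ solution of \eqref{system} on $(0,R)$ such that
\be\label{origin}
\liminf_{r\to0^+}\,r\left(u^2(r)+v^2(r)\right)=0.
\ee
Then $(u,v)=\pm(u_\delta,v_\delta)$ on $(0,R)$ for some $\delta>0$.
\end{prop}

\begin{proof}
By \eqref{system} and Euler's identity $uH_u+vH_v=4H$,
$$
\frac{d}{dr}(ruv)=r(vH_v-uH_u)=4rH-2ruH_u=\frac{d}{dr}(2r^2H).
$$
So $ruv-2r^2H$ is constant. The constant is zero by \eqref{origin}, that is,
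\be\label{relation}
uv=2rH(u,v).
\ee
By uniqueness for the regular system \eqref{system} on $(0,R)$, the pair $(u,v)$ never vanishes. Hence $H(u,v)>0$, and $uv>0$ by \eqref{relation}. Moreover,
$$
\frac{d}{dr}\left(\frac uv\right)=\frac{v\dot u-u\dot v}{v^2}=\frac{4H-uv/r}{v^2}=\frac1r\cdot\frac uv\,.
$$
Therefore $u=\delta rv$ for some $\delta>0$. Then $4H=v^4P(\delta^2r^2)$, and \eqref{relation} becomes $v^2=2\delta/P(\delta^2r^2)$. Since $v$ does not change sign, this is \eqref{formula} up to a global sign.
\end{proof}

In particular, the solution of \eqref{system} with $u(0)=0$ and $v(0)=\lambda>0$, which is the one studied in \cite{B}, is \eqref{formula} with $\delta=a\lambda^2/2$.

Now let $\cD\psi=-i(\partial_+\psi_2,\partial_-\psi_1)$ and $G(\psi)=H(|\psi_1|,|\psi_2|)$. Then \eqref{dirac} is the Euler--Lagrange equation $\cD\psi=\nabla G(\psi)$ of the action
$$
\cL(\psi)=\frac12\int_{\R^2}\langle\psi,\cD\psi\rangle\,dx-\int_{\R^2}G(\psi)\,dx .
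$$
As in \cite{B}, let $E$ be the real subspace of $\mathring H^{\frac12}(\R^2,\C^2)$ formed by the spinors \eqref{form}. We use the standard Sobolev embeddings $\mathring W^{1,\frac43}(\R^2)\subset\mathring H^{\frac12}(\R^2)\subset L^4(\R^2)$.

\begin{thm}\label{action}
The non-zero critical points of $\cL$ on $E$ are exactly the spinors $\pm\psi_\delta$, $\delta>0$. They all have the same action,
$$
\cL(\pm\psi_\delta)=\pi\int_0^{+\infty}\frac{ds}{a+2bs+as^2}\,,
$$
so each of them has least action among the non-zero critical points in $E$.
\end{thm}

\begin{proof}
We have $\psi_\delta=O(r^{-1})$ and $\nabla\psi_\delta=O(r^{-2})$ at infinity. Hence $\psi_\delta\in L^4$ and $\nabla\psi_\delta\in L^{4/3}$, so $\psi_\delta\in E$. By Theorem \ref{main}, $\pm\psi_\delta$ are critical points.

Conversely, let $\psi\in E$ be a non-zero critical point, with components $u,v\in L^4(\R_+,r\,dr)$. Variations with components in $C_c^\infty(0,+\infty)$ show that \eqref{system} holds in the sense of distributions. Its right-hand sides are locally integrable, so $u$ and $v$ are continuous on $(0,+\infty)$, and therefore $C^1$. Condition \eqref{origin} holds because $\int_0^1[r(u^2+v^2)]^2\,\frac{dr}{r}<+\infty$. Proposition \ref{uniqueness} then gives $\psi=\pm\psi_\delta$.

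Finally, a solution satisfies $\langle\psi,\cD\psi\rangle=4G(\psi)$. Together with \eqref{relation} this yields
$$
\cL(\pm\psi_\delta)=2\pi\int_0^{+\infty}H(u_\delta,v_\delta)\,r\,dr=\pi\int_0^{+\infty}u_\delta v_\delta\,dr=\pi\int_0^{+\infty}\frac{ds}{P(s)}\,. \qedhere
$$
\end{proof}

\section{Excited states}\label{excited}

The well-known conformal covariance of the Dirac operator turns the solution of Section \ref{existence} into many others. We check this directly.

\begin{prop}
Let $g,h$ be entire functions with $g'=h^2$. Then
$$
\psi=f(|g|^2)\begin{pmatrix} ig\bar h\\ h\end{pmatrix}
$$
is a smooth solution of \eqref{dirac}.
\end{prop}

\begin{proof}
Put $s=|g|^2$, so that $\partial_+s=2g\bar h^2$ and $\partial_-s=2\bar gh^2$. Since $\partial_+h=\partial_-\bar h=0$ and $\partial_-g=2h^2$, the identities \eqref{key} give
\begin{align*}
\partial_+\psi_2&=2f'\,|h|^2g\bar h=i(as+b)|h|^2f^2\,\psi_1,\\
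\partial_-\psi_1&=i(2f+2sf')\,|h|^2h=i(bs+a)|h|^2f^2\,\psi_2.
\end{align*}
This is \eqref{dirac}, because $|\psi_1|^2=s|h|^2f^2$ and $|\psi_2|^2=|h|^2f^2$.
\end{proof}

For an integer $S\geq0$, take $n=2S+1$, $g=z^n$ and $h=\sqrt n\,z^S$. We get $\psi=(iue^{i(S+1)\vartheta},ve^{iS\vartheta})$ with
$$
u(r)=r^nv(r),\qquad v(r)=\frac{\sqrt{2n}\;r^S}{\sqrt{a+2br^{2n}+ar^{4n}}}\,.
$$
Here $u(1)=v(1)=\sqrt{n/(a+b)}$. For $(a,b)=(\beta_1,2\beta_2)$ these are therefore the profiles of \cite[Theorem 1.4]{BF} with angular momentum $S\geq0$. The constant $\ell=\lim_{r\to+\infty}r^{S+1}u(r)$, left undetermined there, equals $\sqrt{2(2S+1)/\beta_1}$.

\begin{thebibliography}{9}

\bibitem{AHM}
B.~Ammann, E.~Humbert and B.~Morel, \emph{Mass endomorphism and spinorial Yamabe type problems on conformally flat manifolds}, Comm. Anal. Geom. 14 (2006), 163--182.

\bibitem{AS}
J.~Arbunich and C.~Sparber, \emph{Rigorous derivation of nonlinear Dirac equations for wave propagation in honeycomb structures}, J. Math. Phys. 59 (2018), 011509.

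\bibitem{B}
W.~Borrelli, \emph{Weakly localized states for nonlinear Dirac equations}, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1802.05617.

\bibitem{BF}
W.~Borrelli and R.~L.~Frank, \emph{Sharp decay estimates for critical Dirac equations}, Trans. Amer. Math. Soc. 373 (2020), 2045--2070; arXiv:1809.01417.

\bibitem{CKMS}
F.~Cooper, A.~Khare, B.~Mihaila and A.~Saxena, \emph{Solitary waves in the nonlinear Dirac equation with arbitrary nonlinearity}, Phys. Rev. E 82 (2010), 036604; arXiv:1007.3194.

\bibitem{FWhoneycomb}
C.~L.~Fefferman and M.~I.~Weinstein, \emph{Honeycomb lattice potentials and Dirac points}, J. Amer. Math. Soc. 25 (2012), 1169--1220.

\bibitem{FWwaves}
C.~L.~Fefferman and M.~I.~Weinstein, \emph{Waves in honeycomb structures}, Journ\'ees \'Equations aux D\'eriv\'ees Partielles (2012).

\bibitem{HC}
L.~H.~Haddad and L.~D.~Carr, \emph{The nonlinear Dirac equation in Bose--Einstein condensates: vortex solutions and spectra in a weak harmonic trap}, New J. Phys. 17 (2015); arXiv:1502.05621.

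\end{thebibliography}

\end{document}
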